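\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newcommand{\ov}{\overline}
\newcommand{\cT}{\mathcal{T}}

\title{The canonical barrier tree of a tight cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut of a matching covered graph is \emph{tight} if every perfect matching uses exactly one of its edges. Lu and Dong [Tight cuts in matching covered graphs, arXiv:2605.25695] stated that each non-trivial tight cut is a barrier-cut or an essential $GS$-cut, that is, a cut assembled in a prescribed way from barriers and 2-separations. A graph on ten vertices shows that their definition is too narrow for this to hold.

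In this paper, we prove that a cut is tight if and only if it is given by a \emph{barrier tree}, and that this description can be made canonical. For every tight cut $C$ other than a barrier-cut, we define a tree $T_C$ whose vertices are maximal barriers. Every barrier tree of $C$ uses all of these barriers, every smallest one has underlying tree $T_C$, and an explicit formula singles out one of the smallest. The order of $T_C$ is at most the number of bricks of the graph, and every tree with at least two vertices occurs with equality.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. Terms not defined here are as in \cite{BM08}. We identify a component with its vertex set, and say that a vertex set has a perfect matching if the subgraph it induces has one.

For a nonempty proper subset $X$ of $V(G)$, the \emph{cut} $\partial(X)$ consists of the edges between its \emph{shores} $X$ and $\ov X=V(G)\setminus X$. It is \emph{trivial} if a shore is a singleton. Two cuts are \emph{laminar} if a shore of one is contained in a shore of the other. We write $G/X$, or $G/(X\to x)$, for the graph in which $X$ is contracted to one vertex $x$.

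A connected graph $G$ with at least one edge is \emph{matching covered} if every edge belongs to a perfect matching. The cut $\partial(X)$, and also the set $X$, is \emph{tight} if every perfect matching has exactly one edge in $\partial(X)$. Repeated contraction along non-trivial tight cuts splits $G$ into graphs without such cuts; the nonbipartite ones are called \emph{bricks}. Lov\'asz \cite{L87} proved that the number $b(G)$ of bricks does not depend on the choices made.

A \emph{barrier} of $G$ is a nonempty set $B$ such that $G-B$ has $|B|$ odd components, and it is \emph{non-trivial} if $|B|\ge2$. For each of these components $K$, the cut $\partial(K)$ is a \emph{barrier-cut}. A \emph{2-separation} is a pair $\{p,q\}$ such that $G-p-q$ is disconnected and has only even components. If $A$ is the union of some but not all of them, then $\partial(A+p)$ is a \emph{2-separation cut}. Cuts of both kinds are tight. Edmonds, Lov\'asz and Pulleyblank proved a partial converse.

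\begin{thm}[\cite{ELP82}]\label{elp}
A matching covered graph with no non-trivial barrier and no 2-separation has only trivial tight cuts.
\end{thm}

Carvalho, Lucchesi and Murty \cite{CLM02,CLM18} studied the tight cuts of graphs with at most two bricks, and conjectured that a cut of one of the two kinds can always be found laminar with a given tight cut. Chen, Feng, Lu, Lucchesi and Zhang confirmed this.

\begin{thm}[\cite{CFLLZ}]\label{lam}
If $C$ is a non-trivial tight cut of a matching covered graph $G$, then a shore of $C$ contains a non-trivial barrier, or some 2-separation cut is laminar with $C$.
\end{thm}

Zhao and Chen \cite{ZC21} showed that a tight cut of neither kind becomes a 2-separation cut after a sequence of contractions along cuts of the two kinds. Lu and Dong \cite{LD26} then proposed a description of the whole cut. Their main theorem states that a non-trivial tight cut is a barrier-cut or an \emph{essential $GS$-cut}, which is a cut that becomes a certain arrangement of 2-separations after some barriers are contracted. As we show in Section~\ref{sec:trees}, their definition excludes some tight cuts. Moreover, none of these results says to what extent the barriers that describe a cut are determined by the cut.

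We need the canonical partition of Kotzig and Lov\'asz. Write $u\sim v$ if $u=v$ or $G-u-v$ has no perfect matching. This is an equivalence relation, and its \emph{classes} are the maximal barriers of $G$ \cite[Section 5.2]{LP86}. Call a set $S$ a \emph{hub} if $\ov S$ is a component of $G-B$ for some barrier $B$. Every singleton is a hub. The barrier $B$ contains all the neighbours of $\ov S$, so the class containing $B$ depends only on $S$. It is the \emph{label} of $S$.

A \emph{barrier tree} of $G$ is a tree $T$, together with a hub $S_t$ and a possibly empty set $W_t$ for each node $t$, such that
\begin{itemize}
\item[(T1)] every vertex of $G$ lies in exactly one of the sets $S_t$, $W_t$;
\item[(T2)] every edge of $G$ has both ends in some \emph{bag} $V_t=S_t\cup W_t\cup\bigcup_{r\in N_T(t)}S_r$;
\item[(T3)] every bag has even size; equivalently, $|W_t|+d_T(t)$ is odd for every $t$.
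\end{itemize}
If $T_0,T_1$ are the colour classes of $T$ and $X=\bigcup_{t\in T_0}S_t\cup\bigcup_{t\in T_1}W_t$, we call this a barrier tree \emph{of the cut} $\partial(X)$. Thus $S_t$ lies in one shore and the rest of $V_t$ lies in the other. The label of a node is the label of its hub. The cuts of barrier trees with one node are exactly the barrier-cuts. Our first theorem is a corrected form of the theorem of Lu and Dong.

\begin{thm}\label{exist}
A cut of a matching covered graph is tight if and only if it has a barrier tree.
\end{thm}

Our main result determines the barrier trees that are smallest. Let $C$ be a tight cut and $P$ a class. By Lemma~\ref{split}, exactly one shore $X_P$ contains more vertices of $P$ than there are components of $G-P$ meeting $X_P$ in an odd set, and $P^+=P\cap X_P$ is a barrier. Let $\Sigma_P$ be the hub whose complement is the component of $G-P^+$ containing $\ov{X_P}$.

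The class $P$ is \emph{exposed} if $P^+\not\subseteq\Sigma_Q$ for every class $Q\ne P$. Classes $P$ and $Q$ are \emph{linked} if $X_P\ne X_Q$ and no perfect matching of $G-u-v$ meets $C$, where $u\in P^+$ and $v\in Q^+$. The choice of $u$ and $v$ does not matter, by Lemma~\ref{hub}(b). Let $\Lambda_C$ be the graph on the exposed classes in which linked classes are adjacent, and let $T_C$ be the subgraph induced by the vertices of degree at least two.

\begin{thm}\label{main}
Let $C$ be a tight cut of a matching covered graph $G$, and suppose that $C$ is not a barrier-cut.
\begin{itemize}
\item[\rm(i)] $T_C$ is a tree, and $2\le|V(T_C)|\le b(G)$.
\item[\rm(ii)] Every barrier tree of $C$ has every vertex of $T_C$ among its labels. For every barrier tree of $C$ with the fewest nodes, the labelling is an isomorphism onto $T_C$.
\item[\rm(iii)] Exactly one barrier tree of $C$ with the fewest nodes has the property that, for each $P\in V(T_C)$, the hub with label $P$ meets $P$ in the set
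\[
P^*=P^+\setminus\bigcup_{Q\in V(T_C)-P}\Sigma_Q .
\]
\end{itemize}
\end{thm}

So the decomposition in (iii) depends only on $G$ and $C$. The bound in (i) is sharp for every tree, and some normalization is needed in (iii); see Section~\ref{sec:rem}. A canonical structure of another kind, which represents the bricks and braces rather than a given cut, was found by Bowler et al.\ \cite{BGHKMR}.

\section{Preliminaries}

From now on $G$ is matching covered. It is \emph{bicritical} if all its classes are singletons. A graph $H$ is \emph{factor-critical} if $H-v$ has a perfect matching for every vertex $v$. We use the following known facts.

\begin{pro}[see \cite{LP86,CFLLZ}]\label{basic}
If $|V(G)|\ge4$, then $G$ is 2-connected. For every set $B$, the graph $G-B$ has at most $|B|$ odd components. If $B$ is a barrier, then $B$ is independent and $G-B$ has no even component.
\end{pro}

\begin{pro}[\cite{ELP82}]\label{uncross}
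If $X$ and $Y$ are tight and $|X\cap Y|$ is odd, then $X\cap Y$ is tight and no edge joins $X\setminus Y$ to $Y\setminus X$.
\end{pro}

\begin{pro}[\cite{L87}; see also \cite{LM24}]\label{contract}
Let $X$ be tight. Then $G[X]$ is connected, $G/X$ is matching covered, and a cut of $G/X$ is tight in $G/X$ if and only if it is tight in $G$. Moreover $b(G)=b(G/X)+b(G/\ov X)$, and $b(G)=0$ if and only if $G$ is bipartite.
\end{pro}

Proposition~\ref{basic} gives a test for hubs:
\begin{itemize}
\item[(H)] If $B\ne\emptyset$ and there are $|B|-1$ disjoint odd subsets of $\ov B$ whose neighbours all lie in $B$, then $B$ is a barrier, and the union of $B$ and these sets is a hub.
\end{itemize}
Indeed, the remaining vertices form one more such odd set, so each of the $|B|$ sets is a single component of $G-B$.

The next lemma is essentially due to Chen et al.\ \cite{CFLLZ}. We include a proof of the form that we need.

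\begin{lem}\label{split}
Let $B$ be a barrier and $C$ a tight cut. One shore $X$ of $C$, called the \emph{heavy} shore for $B$, has the following properties.
\begin{itemize}
\item[\rm(a)] Exactly $|B\cap X|-1$ components of $G-B$ meet $X$ in an odd set. They lie in $X$, and all their neighbours lie in $B\cap X$. In particular $B\cap X$ is a barrier. The other $|B\setminus X|+1$ components meet $\ov X$ in an odd set.
\item[\rm(b)] If $v\in B\setminus X$, then $\ov X-v$ has no perfect matching. In particular, no edge of $C$ is incident with $v$.
\end{itemize}
\end{lem}

\begin{proof}
Assign each component $J$ of $G-B$ to the shore $X_J$ that it meets in an odd set. By Proposition~\ref{uncross}, $J\cap X_J$ is tight and no edge joins $J\setminus X_J$ to $X_J\setminus J$.

Let $M$ be a perfect matching. It matches $J$ to one vertex of $B$. If that vertex lies in $X_J$, then the edge of $M$ leaving $J$ is also the edge of $M$ leaving $J\cap X_J$, and no edge of $M\cap C$ has an end in $J$. Otherwise the edge of $M$ leaving $J\cap X_J$ belongs to $C$. Since $B$ is independent, the edge of $M\cap C$ meets exactly one component. So exactly one component is matched to the shore to which it is not assigned.

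It follows that one shore $X$ contains one more vertex of $B$ than there are components assigned to it, and that the exceptional component is assigned to $\ov X$. The shore $X$ does not depend on $M$, and every edge lies in a perfect matching. Hence no edge of $C$ meets a component assigned to $X$. With (H), this gives (a).

In $G[\ov X]$, the $|B\setminus X|+1$ odd sets $J\cap\ov X$ have all their neighbours in $B\setminus X$. This gives (b).
\end{proof}

For a hub $S$ with label $P$, put $B(S)=P\cap S$, and call $S\setminus B(S)$ the \emph{interior} of $S$. No interior vertex has a neighbour outside $S$. Part (c) below also appears in \cite{ZC21}.

\begin{lem}\label{hub}
Let $S$ be a hub, $B=B(S)$ and $G'=G/(S\to s)$.
\begin{itemize}
\item[\rm(a)] $B$ is a barrier, and $\ov S$ is a component of $G-B$.
\item[\rm(b)] Let $u,v$ be distinct vertices outside the interior of $S$, not both in $S$, with images $u',v'$ in $G'$. Deleting the edges of $G[S]$ maps the perfect matchings of $G-u-v$ onto those of $G'-u'-v'$. In particular, $u\sim v$ in $G$ if and only if $u'\sim v'$ in $G'$.
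\item[\rm(c)] If $S'$ is a hub of $G'$ given by a barrier $B'$, then its preimage is a hub of $G$, given by $B'$ if $s\notin B'$ and by $(B'-s)\cup B$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the label of $S$. The ends in $S$ of the edges of $\partial(S)$ lie in $P$. So $S$ is the heavy shore of $\partial(S)$ for $P$, and Lemma~\ref{split} gives (a).

The $|B|-1$ components of $G-B$ inside $S$ use at least $|B|-1$ vertices of $B$ in any perfect matching of $G-u-v$. Such a matching therefore has no edge leaving $S$ if $u$ or $v$ is in $B$, and exactly one otherwise. So the map in (b) is well defined. To see that it is onto, it suffices to show that $S-x$ has a perfect matching for every $x\in B$. Choose $y\in\ov S$ with a neighbour in $B$. Then $y\notin P$, so $G-x-y$ has a perfect matching, and this matching contains one of $S-x$.

For (c), apply (H) to the preimages of the components of $G'-B'$ inside $S'$, together with the components of $G-B$ inside $S$ when $s\in B'$.
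\end{proof}

A hub disjoint from $S$ remains a hub of $G'$, with the same interior. So Lemma~\ref{hub} may be applied in turn to several disjoint hubs.

\section{Barrier trees}\label{sec:trees}

Fix a barrier tree of a cut $C$. Write $P_t$ for the label of $t$, and put $B_t=B(S_t)$. For an edge $st$ of $T$, let $Y(s,t)$ be the union of the sets $S_r\cup W_r$ over the nodes $r$ in the component of $T-st$ containing $t$. Put $Z(s,t)=Y(s,t)\setminus S_t$. Then $V(G)$ is the disjoint union of $S_s$, $S_t$, $Z(s,t)$ and $Z(t,s)$. Also, a vertex in the shore of $S_s$ lies either in $S_s$ or in $Z(s,r)$ for some neighbour $r$ of $s$.

\begin{lem}\label{sides}
For each edge $st$ of $T$, the set $Z(s,t)$ has all its neighbours in $B_s\cup B_t$ and meets each shore of $C$ in an even set. The set $Y(s,t)$ is tight.
\end{lem}

\begin{proof}
Every bag that meets $Z(s,t)$ is contained in $Z(s,t)\cup S_s\cup S_t$, so the first assertion follows from (T2). The set $Z(s,t)$ is the disjoint union of the sets $Z(t,r)$, for $r\in N_T(t)-s$, and of the even set $V_t\setminus(S_s\cup S_t)$, which lies in one shore. The second assertion follows by induction.

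Finally, $Y(s,t)$ is odd and $\partial(Y(s,t))\subseteq\partial(S_s)\cup\partial(S_t)$. A perfect matching thus has an odd number of edges in $\partial(Y(s,t))$, and at most two.
\end{proof}

\begin{pro}\label{suff}
The cut of a barrier tree is tight.
\end{pro}

\begin{proof}
Let $\chi_D$ denote the incidence vector of an edge set $D$. We claim that
\[
\chi_C=\sum_{t\in V(T)}\chi_{\partial(S_t)}-\sum_{st\in E(T)}\chi_{\partial(Y(s,t))}.
\]
Both sides vanish on an edge inside a hub. Let $e$ be any other edge. Suppose that it lies in $V_t$, and that $j$ of its ends lie in hubs of neighbours of $t$. The second sum equals $j$ on $e$. The first equals $j+1$ if $e$ has an end in $S_t$, that is, if $e\in C$, and equals $j$ otherwise. This proves the claim.

All the cuts on the right are tight. So every perfect matching has $|V(T)|-|E(T)|=1$ edge in $C$.
\end{proof}

We close this section with two examples.

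\medskip
\noindent{\bf Examples.}
(i) Let $T$ be any tree with $k\ge2$ nodes. Take singleton hubs, choose the sets $W_t$ so that $|W_t|+d_T(t)$ is odd and at least $3$, and make every bag a clique. The resulting graph is obtained from $k$ complete graphs of even order at least four by gluing along edges, so it has $k$ bricks.

It is also bicritical. Indeed, suppose that bicritical graphs $G_1,G_2$ are glued along an edge $pq$. If $u,v\in V(G_1)$, combine perfect matchings of $G_1-u-v$ and $G_2-p-q$. If $u\in V(G_1)$ and $v\in V(G_2)$ are not in $\{p,q\}$, combine perfect matchings of $G_1-u-p$ and $G_2-v-q$.

(ii) Apply (i) to $K_{1,3}$, with all bags of size four. We obtain a bicritical graph $G_0$ consisting of a triangle $a_1a_2a_3$, triangles $a_ip_iq_i$ for $i=1,2,3$, and a vertex $w$ adjacent to the other nine. The cut $C_0=\partial(\{a_1,a_2,a_3\})$ is tight and non-trivial. Since $G_0$ has no non-trivial barrier, the main theorem of \cite{LD26} would make $C_0$ a $GS$-cut.

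Condition 2) in the definition of a $GS$-cut in \cite{LD26} includes the following requirement. Let $F,F'$ be 2-separations that each meet both shores and that share exactly one vertex, and let $Y\subset Y'$ be components of $G-F$ and $G-F'$, respectively. Then every odd component of $G[Y'\setminus(Y\cup F)]$ must lie in the shore that avoids the shared vertex. Take
\[
F=\{w,a_1\},\quad F'=\{w,a_2\},\quad Y=\{p_1,q_1\},\quad Y'=\{a_1,p_1,q_1,a_3,p_3,q_3\}.
\]
Then $Y'\setminus(Y\cup F)$ is the triangle $a_3p_3q_3$, which meets both shores. So $C_0$ is neither a barrier-cut nor an essential $GS$-cut.

\section{Proof of Theorem \ref{exist}}

By Proposition~\ref{suff}, it remains to find a barrier tree of a given tight cut $C=\partial(X)$. As in \cite{CFLLZ,LD26}, we use induction and Theorem~\ref{elp}; the use of an extreme 2-separation in Case 3 follows \cite{LD26}.

Note that a vertex $v\in W_t$ can be \emph{promoted}: remove it from $W_t$, and attach to $t$ a new leaf $\ell$ with $S_\ell=\{v\}$ and $W_\ell=\emptyset$. This gives a barrier tree of the same cut.

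\begin{proof}
We use induction on $|V(G)|$. A trivial cut has a barrier tree with one node, so let $C$ be non-trivial.

\medskip
\noindent{\bf Case 1.} A shore of $C$ contains a hub $S$ with $|S|>1$.

Take a barrier tree of $C$ in $G/(S\to s)$, and replace $s$ by $S$. Hubs remain hubs by Lemma~\ref{hub}(c), and (T1)--(T3) are preserved because $|S|$ is odd.

\medskip
\noindent{\bf Case 2.} Case 1 does not apply, and $G$ has a non-trivial barrier $B$.

Let $X$ be the heavy shore for $B$, and let $K_1,\dots,K_k$ be the components of $G-B$, where $k=|B|$. By Lemma~\ref{split}(a) and (H), $B\cap X$ is a single vertex $q$, and every $K_i\setminus X$ is odd. By Proposition~\ref{uncross}, $K_i\setminus X$ is tight, and $q$ is the only possible neighbour of $K_i\cap X$ outside $K_i$. By induction, the cut $C_i=\partial(K_i\setminus X)$ has a barrier tree $\cT_i$ in $G_i=G/(\ov{K_i}\to g_i)$.

Suppose that $\cT_i$ has a hub $S$ with $|S|>1$. If $g_i\notin S$, then $S$ is a hub of $G$ inside a shore of $C$, a contradiction. So $g_i\in S\subseteq(K_i\cap X)+g_i$. Since $G[\ov X]$ is connected, some edge joins $K_i\setminus X$ to $B-q$, and hence $g_i\in B(S)$. Now (H) shows that $S-g_i+q$ is a hub of $G$ inside $X$, again a contradiction. Thus all hubs of $\cT_i$ are singletons. After a promotion if necessary, $\{g_i\}$ is the hub of a node $t_i$.

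Identify $t_1,\dots,t_k$ to one node $t$, and put
\[
S_t=\{q\},\qquad W_t=(B-q)\cup W_{t_1}\cup\dots\cup W_{t_k}.
\]
An edge from $B-q$ to $K_i$ is an edge of $C_i$ at $g_i$. It therefore lies in $V_{t_i}$, and now lies in $V_t$. Every other edge stays in its old bag, with $q$ in place of $g_i$. The bag $V_t$ has size $k+\sum_i(|V_{t_i}|-1)$, which is even, and the other bags keep their sizes. So we have a barrier tree of $C$.

\medskip
\noindent{\bf Case 3.} $G$ is bicritical.

By Theorem~\ref{elp}, $G$ has a 2-separation. If $\{p,q\}$ is one and $A$ is a component of $G-p-q$, then, up to parallel edges, the two contractions along either of $\partial(A+p)$ and $\partial(A+q)$ are
\[
G_A=G[A+p+q]+pq\qquad\text{and}\qquad (G-A)+pq.
\]
Both are bicritical, because a perfect matching of $G-u-v$ covers an even side avoiding $u,v$ either by itself or together with both $p$ and $q$.

Choose $p,q,A$ with $|A|$ minimum. A 2-separation of $G_A$ would have a component avoiding the adjacent vertices $p$ and $q$, and would give a smaller choice in $G$. So $G_A$ has only trivial tight cuts, by Theorem~\ref{elp}.

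\medskip
\noindent{\bf Claim.} Some component $A_0$ of $G-p-q$ lies in one shore of $C$ together with $p$ or $q$.

If $p$ and $q$ are in the same shore, then the other shore is connected and lies in one component, and any other component will do. So let $p\in X$ and $q\in\ov X$.

Suppose that $|A\cap X|$ is odd. By Proposition~\ref{uncross}, applied to $X$ and $A+q$, the set $A\cap X$ is tight and $p$ has no neighbour in $A\setminus X$. Then $A\cap X$ is a single vertex $a$, and $p$ is isolated in $G_A-a-q$. This is impossible, as $G_A$ is bicritical. Hence $|A\cap X|$ is even. Applying Proposition~\ref{uncross} to $X$ and $A+p$, we see that $(A\cap X)+p$ is tight in $G_A$. So $A\subseteq X$ or $A\subseteq\ov X$, and the claim holds.

\medskip
Say $A_0+p\subseteq X$. By induction, $C$ has a barrier tree in $G/(A_0+p\to p)$. This graph is bicritical, so all hubs are singletons. Some bag $V_t$ contains the edge $pq$. If $q\in X$, then $S_t\subseteq\ov X$. If $q\in\ov X$, then $S_t$ is $\{p\}$ or $\{q\}$, and after a promotion if necessary there is a node with hub $\{q\}$ whose bag contains $p$. In both cases some node $r$ has $S_r\subseteq\ov X$ and $p,q\in V_r$. Adding $A_0$ to $W_r$ gives a barrier tree of $C$ in $G$.
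\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a tight cut $C$. Call a barrier tree of $C$ \emph{lean} if it has at least two nodes and
\begin{itemize}
\item[(L1)] distinct nodes have distinct labels;
\item[(L2)] for every leaf $\ell$, some edge joins $S_\ell$ to a vertex of $W_\ell$ whose class is not the label of any node.
\end{itemize}
We first show that every barrier tree can be reduced to a lean one, and then that every lean one has underlying tree $T_C$.

\begin{lem}\label{reduce}
Suppose that $C$ is not a barrier-cut, and let $\cT$ be a barrier tree of $C$. Then $C$ has a lean barrier tree $\cT'$ with at most $b(G)$ nodes such that
\begin{itemize}
\item[\rm(a)] every label of $\cT'$ is a label of $\cT$, and either $\cT'$ has fewer nodes than $\cT$ or the two have the same labelled tree;
\item[\rm(b)] for each node $t$ of $\cT'$, every vertex of $P_t$ in the shore of $S_t$ lies in some hub of $\cT'$.
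\end{itemize}
\end{lem}

\begin{proof}
Every barrier tree of $C$ has at least two nodes. For the current barrier tree, let $G^*$ be obtained from $G$ by contracting each $S_t$ to a vertex $t$. Let $G_t$ be obtained from $G$ by contracting $S_t$ to $t$, and $Y(t,r)$ to $r$ for each $r\in N_T(t)$. These graphs are matching covered, by Lemma~\ref{sides} and Proposition~\ref{contract}. We use two operations.

\emph{Operation 1.} If a leaf $\ell$ with neighbour $m$ has $W_\ell=\emptyset$, delete $\ell$ and add $S_\ell$ to $W_m$. This gives a barrier tree of $C$.

If Operation 1 does not apply, then every $Z(t,r)$ is nonempty. It has a neighbour in $S_t$, since $G^*$ is 2-connected. So $t$ is adjacent in $G_t$ to every $r\in N_T(t)$.

\emph{Operation 2.} Suppose that Operation 1 does not apply, and that some $s\in N_T(t)$ lies in a non-trivial barrier $R$ of $G_t$. Then $t\notin R$, and the component of $G_t-R$ containing $t$ contains $N_T(t)\setminus R$. The other $|R|-1$ components lie in $W_t$, so by (T2) all their neighbours in $G^*$ lie in $R$. By (H), they form with $R$ a hub of $G^*$. By Lemma~\ref{hub}(c), its preimage $S\subseteq V_t\setminus S_t$ is a hub of $G$ with label $P_s$.

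Identify the $j\ge1$ nodes in $R\cap N_T(t)$ to one node. Give it the hub $S$ and the union of their sets $W_r$, and replace $W_t$ by $W_t\setminus S$. Every old bag is contained in a new one, and $V_t$ is unchanged. At the new node, $|W|+d_T$ is a sum of $j$ odd numbers minus $j-1$, and so is odd. At the remaining nodes it is unchanged. Thus we again have a barrier tree of $C$.

Neither operation creates a label. Each one either lowers the number of nodes, or keeps the labelled tree and enlarges a hub. So the process stops at a barrier tree $\cT'$ satisfying (a). We now work with $\cT'$.

For each edge $st$, the class of $s$ in $G_t$ is $\{s\}$, so $G_t-s$ is factor-critical. It has more than one vertex, as Operation 1 does not apply. Hence $G_t$ is not bipartite. The cuts $\partial(S_t)$ and $\partial(Y(s,t))$ are pairwise laminar, and every $G_t$ is one of the graphs into which they split $G$. Therefore $b(G)\ge\sum_t b(G_t)\ge|V(T)|$.

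Replacing a vertex of a factor-critical graph by a factor-critical graph leaves it factor-critical. So, by induction along $T$, the image of each $Y(s,t)$ induces a factor-critical subgraph of $G^*$. For $z$ in this image, both $Y(s,t)-z$ and $Y(t,s)-s$ have perfect matchings in $G^*$. Thus
\[
s\not\sim z\quad\text{whenever $t\in N_T(s)$ and $z$ is a vertex of $G^*$ in the image of $Y(s,t)$.}
\]
By Lemma~\ref{hub}(b), this gives (L1) and (b). Finally, if $\ell$ is a leaf, then some $w\in W_\ell$ has a neighbour in $B_\ell$, so $w\notin P_\ell$. The displayed statement gives $w\notin P_s$ for all $s\ne\ell$. This proves (L2).
\end{proof}

In the next three lemmas we fix a lean barrier tree of $C$. By (L2), all the sets $Z(s,t)$ are nonempty.

\begin{lem}\label{key}
\begin{itemize}
\item[\rm(a)] If $st\in E(T)$, then $B_s\subseteq P_s^+$, $S_s\subseteq\Sigma_{P_s}$, and $P_s$ is linked with $P_t$.
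\item[\rm(b)] If $st\in E(T)$, $u\in Z(s,t)$, $v\in Z(t,s)$ and $u,v\notin P_s\cup P_t$, then $G-u-v$ has a perfect matching that meets $C$.
\item[\rm(c)] Let $t_1,t_2$ be distinct neighbours of $s$. Let $u\in Z(s,t_1)\setminus P_s$ lie in the shore of $S_s$, and let $v\in B_{t_2}\cup(Z(s,t_2)\setminus P_s)$. Then $G-u-v$ has a perfect matching that meets $C$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{hub}(b), we may look for perfect matchings after contracting the hubs of the nodes named in each part. We denote the resulting vertices by the names of those nodes. We use Lemma~\ref{sides} throughout.

(a) Let $\{Z,Z'\}=\{Z(s,t),Z(t,s)\}$. By 2-connectivity, some edge joins $s$ to $Z'$. A perfect matching containing it consists of one of $Z$ and one of $Z'+s+t$. The latter meets $C$, since $Z'+s+t$ has odd intersection with each shore. Hence $Z$ has perfect matchings, and none of them meets $C$. The same holds for $Z'$.

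So, in $G$, for $x\in B_s$ and $y\in B_t$ the graph $G-x-y$ has perfect matchings, none meeting $C$. By Lemma~\ref{split}(b), $x\in P_s^+$ and $y\in P_t^+$, and the two labels are linked. The connected set $\ov{\Sigma_{P_s}}$ avoids $B_s$ and meets $\ov{S_s}$, so it lies in $\ov{S_s}$.

For the other two parts, let $st$ be an edge of $T$, let $Z$ be $Z(s,t)$ or $Z(t,s)$, and write $\{s,t\}=\{a,a'\}$. Let $u\in Z$ with $u\not\sim a$. Once $u$ and $a$ are deleted, a perfect matching exists, and it must match $a'$ into the odd set $Z-u$. Hence:
\begin{itemize}
\item[$(*)$] $Z-u+a'$ has a perfect matching. If $u$ is in the shore of $a$, this matching meets $C$.
\end{itemize}
The second assertion holds because $Z-u+a'$ then meets that shore in an odd set.

(b) Let $a$ be the one of $s,t$ in the shore of $u$. By $(*)$, $Z(s,t)-u+a'$ has a perfect matching that meets $C$, and $Z(t,s)-v+a$ has a perfect matching. Take their union.

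(c) By (L1), deleting $t_1$ and $t_2$ leaves a graph with a perfect matching $N$. In that graph the even set $Z(s,t_i)$ has no neighbour other than $s$, so $N$ matches it within itself. Replace the part of $N$ in $Z(s,t_1)$ by the perfect matching of $Z(s,t_1)-u+t_1$ given by $(*)$, which meets $C$. If $v\in Z(s,t_2)$, make the corresponding replacement there as well.
\end{proof}

\begin{lem}\label{expose}
If $s$ is a node and $Q\ne P_s$ is a class, then $B_s\not\subseteq\Sigma_Q$. In particular, every label is exposed.
\end{lem}

\begin{proof}
Suppose that $B_s\subseteq\Sigma_Q$. Then $B_s$ lies in the interior of $\Sigma_Q$, and $\Sigma_Q$ lies in the shore of $S_s$. So no edge of $C$ has an end in $S_s$. By (L2), $s$ is not a leaf; let $t_1,t_2$ be two of its neighbours.

The graph $G/S_s/S_{t_i}$ is 2-connected, so there is a path from $B_s$ to $B_{t_i}$ whose inner vertices lie in $Z(s,t_i)$. It starts in the interior of $\Sigma_Q$ and ends outside $\Sigma_Q$. Hence it has an inner vertex $u_i\in Q^+$. Lemma~\ref{key}(c) gives $u_1\not\sim u_2$, a contradiction.
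\end{proof}

\begin{lem}\label{iso}
The map $t\mapsto P_t$ is an isomorphism from $T$ onto $T_C$.
\end{lem}

\begin{proof}
By (L1) and Lemmas~\ref{key}(a) and \ref{expose}, the map embeds $T$ in $\Lambda_C$.

Consider an end $x$ of an edge of $C$, and let $Q$ be its class. Then $x\in Q^+$ by Lemma~\ref{split}(b), and $x$ is not in the interior of any hub contained in a shore. So $Q$ is exposed. As $C$ is tight, the classes of the two ends of such an edge are linked. Hence, by (L2), every label has degree at least two in $\Lambda_C$. It remains to show that there are no further edges between labels, and that all other vertices have degree at most one.

For each edge $st$ of $T$ we divide the exposed classes into two sides. Put $P_s$ on side $s$ and $P_t$ on side $t$. Let $Q$ be any other exposed class. The sets $S_s\subseteq\Sigma_{P_s}$ and $S_t\subseteq\Sigma_{P_t}$ lie in different shores, so $Q^+\setminus(S_s\cup S_t)$ is nonempty. By Lemma~\ref{key}(b), it lies in just one of $Z(t,s)$ and $Z(s,t)$. Put $Q$ on side $s$ in the first case and on side $t$ in the second. The label of each node is then on the side given by the position of that node in $T-st$.

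\medskip
\noindent{\bf Claim 1.} $P_sP_t$ is the only edge of $\Lambda_C$ between the two sides.

By Lemma~\ref{key}(b), every such edge is incident with $P_s$ or $P_t$. By symmetry, suppose that $P_t$ is linked with a class $Q\ne P_s$ on side $s$. Then $Q^+$ lies in the shore of $S_s$ and has a vertex $u\in Z(t,s)$. So $u\in Z(s,r)$ for some $r\in N_T(s)-t$. Lemma~\ref{key}(c), with $v\in B_t$, shows that $Q$ and $P_t$ are not linked. This proves Claim 1.

\medskip
In particular, the labels of nonadjacent nodes are not linked.

\medskip
\noindent{\bf Claim 2.} An exposed class $Q$ that is not a label has degree at most one in $\Lambda_C$.

Direct each edge of $T$ towards the side containing $Q$. If $sr$ is directed away from $s$, then $Q^+$ meets $Z(s,r)$. This set is contained in $Z(r',s)$ for every other neighbour $r'$ of $s$, so all other edges at $s$ are directed towards $s$. It follows that all edges of $T$ are directed towards a single node $t=t(Q)$.

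Suppose that $Q^+$ lies in the shore of $S_t$. Since $Q$ is exposed, $Q^+$ has a vertex outside $S_t$. This vertex lies in some $Z(t,r)$, so $tr$ is directed away from $t$, a contradiction. Thus $Q^+$ and $S_{t(Q)}$ lie in different shores.

Now let $Q'$ be a neighbour of $Q$. By Claim 1, the two classes are on the same side of every edge of $T$. So either $Q'=P_t$, or $Q'$ is not a label and $t(Q')=t$. In the second case $X_Q=X_{Q'}$, which is impossible for linked classes. This proves Claim 2, and the lemma.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{exist}, $C$ has a barrier tree. Parts (i) and (ii) follow by applying Lemma~\ref{reduce} to an arbitrary barrier tree of $C$, and Lemma~\ref{iso} to the result. In particular, every lean barrier tree has the fewest nodes. We prove (iii) in two steps.

\medskip
\noindent{\bf Existence.} Start with a lean barrier tree given by Lemma~\ref{reduce}. A vertex of $P_t^*$ lies in some hub, by Lemma~\ref{reduce}(b). It does not lie in $S_r\subseteq\Sigma_{P_r}$ for any $r\ne t$. Hence $P_t^*\subseteq B_t\subseteq P_t^+$ for every $t$.

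Suppose that $B_r$ meets $\Sigma=\Sigma_{P_t}$ for some nodes $r\ne t$. We construct a lean barrier tree in which $B_r$ is replaced by $B'=B_r\setminus\Sigma$ and the other hubs are unchanged.

By Lemma~\ref{expose}, $B'\ne\emptyset$. If $v\in B'$, then $v\notin P_t$, so $\ov\Sigma-v$ has a perfect matching by Lemma~\ref{hub}(b). Thus $\ov\Sigma$ is the heavy shore of $\partial(\Sigma)$ for the barrier $B_r$. By Lemma~\ref{split}(a), exactly $|B'|-1$ components of $G-B_r$ avoid $\Sigma$, and they form with $B'$ a hub $S'$. Every other component meets $\Sigma$ in an odd set.

The component $\ov{S_r}$ contains $S_t\subseteq\Sigma$, so it is of the second kind. Hence $S'\subseteq S_r$ and $B(S')=B'$. Moreover, $\Sigma\setminus S_r$ is tight by Proposition~\ref{uncross}, and so is connected. Since it lies in the shore of $S_r$, it is contained in $Z(r,m)$ for a single neighbour $m$ of $r$.

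Let $L=S_r\setminus S'$, an even set. An edge from $L$ to $\ov{S_r}$ starts in $B_r\cap\Sigma$, which is in the interior of $\Sigma$. It therefore ends in $\Sigma\setminus S_r\subseteq Z(r,m)$, and so lies in $V_m$. Thus every edge with an end in $L$ lies in $V_m$. Replace $S_r$ by $S'$ and add $L$ to $W_m$. The bag $V_m$ is unchanged, and every other bag either is unchanged or loses $L$. So we obtain a barrier tree of $C$ with the same labels. It is lean, because no edge of $C$ has an end in $L$.

This step removes no vertex of $P_r^*$. Repeating it as long as possible, we reach $B_t=P_t^*$ for all $t$.

\medskip
\noindent{\bf Uniqueness.} By (ii), the labelled tree is determined. The hub $S_t$ is determined too, as $\ov{S_t}$ is the component of $G-P_t^*$ containing the shore that avoids $P_t^*$.

Let $J$ be a component of $G-\bigcup_tS_t$. By (T2), $J\subseteq W_t$ for some $t$. Contracting all hubs gives a 2-connected graph, so $J$ has neighbours in at least two hubs. These hubs lie in $V_t$, and $S_t$ lies in the shore that avoids $J$. Two distinct nodes with hubs in the same shore are at even distance in $T$, so their bags share at most one hub. Hence $t$ is determined by $J$, and the sets $W_t$ are determined.
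\end{proof}

\section{Remarks}\label{sec:rem}

(i) If $C=\partial(S)$ for a hub $S$, then the label of $S$ is the only exposed class with heavy shore $S$, and $T_C$ has at most one vertex. So a tight cut is a barrier-cut if and only if $|V(T_C)|\le1$. The classes, the sets $\Sigma_P$ and the links can all be found by (weighted) perfect matching computations. Hence $T_C$ and the barrier tree of Theorem~\ref{main}(iii) can be computed in polynomial time.

(ii) The barrier trees in Example (i) of Section~\ref{sec:trees} are lean. By Lemma~\ref{iso}, every tree with $k\ge2$ vertices is therefore isomorphic to $T_C$ for a tight cut $C$ of a bicritical graph with exactly $k$ bricks. In the other direction, Theorem~\ref{main}(i) contains the known results for few bricks. If $b(G)\le1$, then every tight cut is a barrier-cut. If $b(G)=2$, then every other tight cut becomes a 2-separation cut when two hubs are contracted.

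(iii) Part (ii) of Theorem~\ref{main} cannot be extended from the labels to the hubs. Replace the edge $a_1a_2$ of $G_0$ by a path $a_1xya_2$, and keep the cut $C_0$. We obtain three lean barrier trees by placing $x$ and $y$ in the hub of $a_1$, in the hub of $a_2$, or in the set $W$ of the central node. The sets $\Sigma_P$ for the classes of $a_1$ and $a_2$ are $\{a_1,x,y\}$ and $\{x,y,a_2\}$, so they cannot both serve as hubs. Theorem~\ref{main}(iii) selects the third barrier tree, the only one of the three that respects the symmetry between $a_1$ and $a_2$.

(iv) Our proofs do not use Theorem~\ref{lam}, and they give a quantitative form of it. That theorem is immediate for barrier-cuts. For any other tight cut $C$, take a lean barrier tree and a leaf $\ell$ with neighbour $m$. If $S_\ell$ or $S_m$ is not a singleton, then it is a shore of a non-trivial barrier-cut whose barrier lies in a shore of $C$. Otherwise $\partial(W_\ell\cup S_m)$ is a 2-separation cut laminar with $C$. When $T_C$ has at least three vertices, different choices of $m$ give different cuts. The number of cuts of these two kinds is then at least the number of vertices of $T_C$ that are adjacent to a leaf. In particular, it can equal one only if $T_C$ is a star.

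\end{document}
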